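\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\CM}{\operatorname{CM}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Upper motives and squares of flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a semisimple group $G$ which becomes inner over a Galois extension of
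$p$-power degree, and Chow motives with coefficients in a finite field of
characteristic $p$. A theorem of Karpenko says that the motive of a projective
$G$-homogeneous variety is a sum of shifts of upper motives of $G$. We give a
short proof. The $G$-orbits on $Y\times Y$ show that a non-upper indecomposable
summand of the motive of a flag variety $Y$ is also a summand of some $M(Z)(l)$,
where $Z$ is a flag variety and $\dim Z+l>\dim Y$. This can be repeated only
finitely many times. No motivic decomposition over a function field is used,
and the nilpotence principle is obtained along the way.
\end{abstract}

\keywords{Semisimple groups, flag varieties, upper motives}
\subjclass[2020]{14C15, 14M15, 20G15}

\maketitle

\section{Introduction}

Let $F$ be any field and let $\F$ be a finite field of characteristic $p$.
We work in the category $\CM(F,\F)$ of Chow motives of \cite[\S64]{EKM} and
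write $\Ch$ for Chow groups with coefficients in $\F$.

Let $G$ be a semisimple affine algebraic $F$-group, and let $E/F$ be the finite
Galois extension cut out by the action of the absolute Galois group on the
Dynkin diagram. It is the minimal extension making $G$ of inner type. A
\emph{projective $G$-homogeneous variety} is the variety of parabolic subgroups
of a given Galois-stable type. By a \emph{flag variety} we mean a projective
$G_L$-homogeneous variety $Y$, for some field $F\subset L\subset E$, regarded as
a variety over $F$. We denote by
\[
\eps:Y\to\Spec L
\]
its structure morphism over $L$.

The motive $M(Y)$ of a flag variety has an essentially unique decomposition
into indecomposable summands (this is reproved in Corollary \ref{local}). Since
$\Ch^0(Y)=\F$, exactly one of them has non-zero $\Ch^0$. It is denoted by $M_Y$,
and the motives $M_Y$ are the \emph{upper motives} of $G$. Our aim is a simple
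proof of the following result of Karpenko \cite[Theorem 1.1]{outer}, whose case
$E=F$ is \cite[Theorem 3.5]{upper}.

\begin{theorem}\label{main}
Assume that $[E:F]$ is a power of $p$, and let $X$ be a projective
$G$-homogeneous variety. Then $M(X)$ is a finite sum of shifts of upper motives
of $G$. Each indecomposable summand of $M(X)$ is isomorphic to $M_Y(i)$ for an
integer $i\geq0$ and a flag variety $Y$ such that the Tits index of $G_{F(Y)}$
contains that of $G_{F(X)}$.
\end{theorem}

\begin{remark}
The assumption on $[E:F]$ is needed only at the last step. Without it we obtain
Proposition \ref{general}, which says that the indecomposable summands of $M(X)$
are shifts of \emph{A-upper} motives in the sense of De Clercq, Karpenko and
Qu\'eguiner-Mathieu. They prove this when $[E:F]$ is prime to $p$
\cite[Theorem 6.3]{DKQ}, and \cite{consistent} describes the summands when $X$
is consistent. We have not found the statement for arbitrary $G$ and $X$ in the
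literature.
\end{remark}

The proofs in \cite{upper}, \cite{outer} and \cite{DKQ} go by induction on
$\dim X$. One passes to $F(X)$ and decomposes the motive in terms of the
anisotropic kernel, using \cite{Brosnan} or \cite{CGM}. One then selects a
summand of least shift, lifts two cycles back to $F$ in several steps, and
computes the multiplicity of their composition. For outer groups, \cite{outer}
also needs a corestriction functor and the indecomposability of corestricted
upper motives.

We replace all of this by one observation, made over $F$ (Proposition
\ref{key}). Any endomorphism $f$ of $M(Y)$ factors through $M(Y\times Y)$ by way
of the diagonal. The $G$-orbits split $M(Y\times Y)$ into shifted motives of
flag varieties, and if $\eps f=0$, then the orbits of dimension $\dim Y$ can be
left out of the factorization. The theorem follows by choosing, for a given
indecomposable motive, a motive $M(Y)(i)$ containing it with $\dim Y+i$ as large
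as possible.

The decomposition of the motive of a product of two projective homogeneous
varieties along the orbits is due to Chernousov and Merkurjev \cite{CM}; we
prove the variant that we need. Combining an extremal choice with a local
endomorphism ring is borrowed from Green's theory of vertices \cite{Green}.

Proposition \ref{key} is proved in \S\ref{square} and the theorem in
\S\ref{proofsec}. The latter uses the fact that indecomposable summands of
$M(X)$ have local endomorphism rings. This is well known (\cite{CM},
\cite[\S2]{upper}), and a reader who accepts it may skip \S\ref{nilpsec}. There
we deduce it from Proposition \ref{key}, so that no result of \cite{Brosnan},
\cite{CGM}, \cite{CM}, \cite{outer} or \cite{upper} is assumed anywhere.

Products of varieties are taken over $F$. A morphism of varieties and the
morphism of motives induced by it are denoted by the same letter. We fix a
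separable closure $\bar F\supset E$ and put $\Gamma_K=\Gal(\bar F/K)$ for
$F\subset K\subset E$.

\section{The square of a flag variety}\label{square}

We use three classical facts.

\medskip\noindent
(A) \emph{Cellular varieties} \cite[\S66]{EKM}. Let
$\emptyset=V_{-1}\subset V_0\subset\dots\subset V_n=V$ be closed subvarieties of
a smooth projective variety $V$. Suppose given flat morphisms
$q_k:V_k\setminus V_{k-1}\to Z_k$, with $Z_k$ smooth projective, whose fiber
over every point $z$ is isomorphic to $\mathbb A^{l_k}_{F(z)}$. Then the
closures of the graphs of the $q_k$ define an isomorphism
$\bigoplus_k M(Z_k)(l_k)\to M(V)$.

\medskip\noindent
(B) \emph{Pairs of parabolic subgroups} (\cite[\S4]{BT}, \cite[\S4]{SGA}). Over
$\bar F$, the pairs $(P,Q)$ of parabolic subgroups of two given types form
finitely many $G$-orbits, indexed by double cosets in the Weyl group. The Galois
group acts on types and orbits through its action on the Dynkin diagram; in
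particular, $\Gamma_E$ preserves each orbit. The group $P\cap Q$ is smooth. If
$P^u$ is the unipotent radical of $P$, then $P^u\cdot(P\cap Q)$ is a parabolic
subgroup.

\medskip\noindent
(C) \emph{Unipotent groups.} Over any field, the unipotent radical of a
parabolic subgroup of a semisimple group is split \cite[2.1]{SGA}, and a smooth
variety homogeneous under a split unipotent group is isomorphic to an affine
space (Rosenlicht; see \cite[Theorem 1 and the final remark]{Brion}).

\medskip
The degree of $E/F$ is arbitrary in this section and the next one.

\begin{lemma}[cf.\ \cite{CM}]\label{orbits}
Let $Y$ be a flag variety, with $\eps:Y\to\Spec L$. There is a closed subvariety
$\iota:D\hookrightarrow Y\times Y$ such that:
\begin{enumerate}
\item $1\times\eps$ maps $D$ isomorphically onto a union of connected components
of $Y\times\Spec L$;
\item $\iota:M(D)\to M(Y\times Y)$ extends to an isomorphism
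\[
M(D)\oplus\bigoplus_{k=1}^n M(Z_k)(l_k)\simeq M(Y\times Y),
\]
where each $Z_k$ is a flag variety admitting an $F$-morphism to $Y$, $l_k\geq0$,
and $\dim Z_k+l_k>\dim Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
The group $G$ acts on the $F$-variety $Y$, and diagonally on $Y\times Y$. The
components $Y_a$ of $Y_{\bar F}$ are the fibers of $\eps_{\bar F}$. They are
indexed by the $F$-embeddings $a:L\to\bar F$, all of which are fixed by
$\Gamma_E$. Taking stabilizers identifies each $Y_a$ with the variety of
parabolic subgroups of some type.

For a point $(y,y')$ of $Y_a\times Y_b$, let $P$ and $Q$ denote the stabilizers
of $y$ and $y'$. The locus $P=Q$ is the graph of an isomorphism $Y_a\to Y_b$ if
the two types agree, and is empty otherwise. The union of these graphs is
$\Gamma_F$-stable, so it descends to a closed subvariety $D\subset Y\times Y$,
which satisfies (1).

By (B), the complement of $D_{\bar F}$ is a finite union of orbits. Let
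$O\simeq G_{\bar F}/(P\cap Q)$ be one of them. The groups $P$ and $Q$ are
distinct, connected, and of equal dimension. Hence $\dim(P\cap Q)<\dim P$, that
is,
\[
\dim O>\dim Y.
\]
Since $\Gamma_E$ preserves $O$, the stabilizer of $O$ in $\Gamma_F$ is
$\Gamma_K$ for a field $F\subset K\subset E$. Put $R=P^u\cdot(P\cap Q)$, so that
$P\cap Q\subset R\subset P$. The first projection $O\to Y_a$ factors as
\[
G_{\bar F}/(P\cap Q)\longrightarrow G_{\bar F}/R\longrightarrow G_{\bar F}/P.
\]
View the middle term as the variety of parabolic subgroups conjugate to $R$.
The first arrow is smooth and surjective, and it is given at every point by the
rule $(y,y')\mapsto P^u\cdot(P\cap Q)$, which commutes with the Galois action.
So the type of $R$ is $\Gamma_K$-stable and both arrows descend to $K$. We get
morphisms
\[
U\overset{q}{\longrightarrow}Z\longrightarrow Y,
\]
where $Z$ is a projective $G_K$-homogeneous variety. Regarded over $F$, the
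variety $Z$ is a flag variety, and $U$ is the locally closed subvariety of
$Y\times Y$ which over $\bar F$ becomes the union of the Galois conjugates of
$O$.

A point $z\in Z$ yields an $F(z)$-point of $Y$, whose stabilizer is a parabolic
subgroup of $G_{F(z)}$. The fiber $q^{-1}(z)$ is homogeneous under the unipotent
radical of this subgroup, because $P^u$ is transitive on $R/(P\cap Q)$. By (C),
the fiber is an affine space over $F(z)$, of dimension $l=\dim O-\dim Z$.

Now filter $Y\times Y$, starting from $V_0=D$ with $q_0=\mathrm{id}_D$ and
adding the subvarieties $U$ one at a time, in order of non-decreasing dimension.
Every $V_k$ is closed, as the boundary of an orbit consists of orbits of smaller
dimension. Then (A) gives (2).
\end{proof}

\begin{example}
For a smooth quadric $Y$ of dimension $d\geq3$ there are three orbits: two
points are equal, span a line lying on $Y$, or span a line not lying on $Y$.
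The decomposition is $M(Y\times Y)\simeq M(Y)\oplus M(Z)(1)\oplus M(Y)(d)$,
where $Z$ is the variety of pointed lines on $Y$.
\end{example}

\begin{proposition}\label{key}
In the notation of Lemma \ref{orbits}, any $f\in\End M(Y)$ with $\eps f=0$ is a
sum $f_1+\dots+f_n$, where $f_k$ factors through $M(Z_k)(l_k)$.
\end{proposition}

\begin{proof}
By Lemma \ref{orbits}(1), the morphism
$(1\otimes\eps)\iota:M(D)\to M(Y\times\Spec L)$ has a left inverse $\lambda$.
The endomorphism
\[
e=1-\iota\lambda(1\otimes\eps)
\]
of $M(Y\times Y)$ satisfies $e\iota=0$, so it factors through
$\bigoplus_k M(Z_k)(l_k)$ by Lemma \ref{orbits}(2). As $\eps f=0$, we have
$e(1\otimes f)=1\otimes f$. With $\delta:Y\to Y\times Y$ the diagonal, this
gives
\[
f=f\,\pr_2\,\delta=\pr_2\,(1\otimes f)\,\delta=\pr_2\,e\,(1\otimes f)\,\delta.
\qedhere
\]
\end{proof}

We record two simple remarks for use with the proposition. First, $\eps f$ is an
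element of $\Ch^0(Y\times\Spec L)$, and extension of scalars is injective on
$\Ch^0$ of a smooth variety. So for every field extension $K/F$,
\begin{equation}\label{inj}
(\eps f)_K=0\quad\Longrightarrow\quad\eps f=0.
\end{equation}
Second, for a flag variety $Y$, call $\dim Y+i$ the \emph{height} of $M(Y)(i)$.
If $X$ is another flag variety, then
$\Hom\big(M(X),M(Y)(i)\big)=\Ch_{\dim X-i}(X\times Y)$ vanishes for $i>\dim X$.
Therefore
\begin{equation}\label{bound}
\Hom\big(M(X),M(Y)(i)\big)\neq0\quad\Longrightarrow\quad
\dim Y+i\leq\dim G+\dim X.
\end{equation}

\section{Nilpotence principle for flag varieties}\label{nilpsec}

In this section $X$ is any flag variety. The next statement is known
(\cite[Theorem 8.2]{CGM}, \cite[Theorem 2.1]{outer}). It follows from
Proposition \ref{key} by a formal manipulation of the kind used in \cite{Diaz}
and \cite[\S2]{Kum}.

\begin{proposition}\label{nilp}
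Every $f\in\End M(X)$ with $f_{\bar F}=0$ is nilpotent.
\end{proposition}

\begin{proof}
Let $I_h$ be the ideal of $\CM(F,\F)$ formed by the sums of morphisms which
factor through shifted motives of flag varieties of height $\geq h$. If an
endomorphism of such a shifted motive vanishes over $\bar F$, then it lies in
$I_{h+1}$, by \eqref{inj} and Proposition \ref{key}.

Suppose $f\in I_h$, say $f=\sum_{k=1}^r a_kb_k$ with $b_k:M(X)\to T_k$,
$a_k:T_k\to M(X)$, and $T_k$ of height $\geq h$. In $f^{2r+1}$, substitute this
sum for the $r+1$ factors in odd positions. In each resulting term some index
$k$ occurs twice. The term therefore contains a factor $b_kf\cdots a_k$, which
is an endomorphism of $T_k$ vanishing over $\bar F$. Hence
$f^{2r+1}\in I_{h+1}$.

Since $f\in I_0$, iteration shows that every $I_h$ contains a power of $f$. By
\eqref{bound}, $I_h\cap\End M(X)=0$ for large $h$.
\end{proof}

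The following deduction is the usual one, cf.\ \cite[\S2]{upper}.

\begin{corollary}\label{local}
Every indecomposable summand $M$ of $M(X)$ has a local endomorphism ring. The
motive $M(X)$ is a finite sum of indecomposable motives, which are unique up to
isomorphism and order.
\end{corollary}

\begin{proof}
By the Bruhat decomposition and (A), $M(X)_{\bar F}$ is a finite sum of Tate
motives, so its endomorphism ring is finite. Hence any $f\in\End M$ has a
positive power $g$ which is idempotent over $\bar F$. By Proposition \ref{nilp},
$g^{2p^m}-g^{p^m}=(g^2-g)^{p^m}=0$ for large $m$. Thus $g^{p^m}$ is an
idempotent of $\End M$, so it is $0$ or $1$. Every element of $\End M$ is
therefore nilpotent or invertible, and the ring is local.

By Proposition \ref{nilp} again, non-zero projectors remain non-zero over
$\bar F$. This bounds the number of non-zero summands in a decomposition of
$M(X)$, so a decomposition into indecomposables exists. Its uniqueness is the
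Krull--Schmidt theorem for objects with local endomorphism rings.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proofsec}

Let $X$ be a projective $G$-homogeneous variety and let $M$ be an indecomposable
summand of $M(X)$. We begin with the part of the argument which holds for any
degree $[E:F]$.

\begin{proposition}\label{general}
There are a flag variety $Y$ admitting an $F$-morphism to $X$, an integer
$i\geq0$, and a summand $N$ of $M(Y)$ such that $M\simeq N(i)$ and
$\Ch^0(N_E)\neq0$.
\end{proposition}

\begin{proof}
Consider the pairs $(Y,i)$ such that $Y$ is a flag variety admitting an
$F$-morphism to $X$, $i\geq0$, and $M$ is isomorphic to a summand of $M(Y)(i)$.
One such pair is $(X,0)$. By \eqref{bound} we may choose a pair with $\dim Y+i$
maximal. Write $M\simeq N(i)$, where $N$ is the summand of $M(Y)$ given by a
projector $\pi$.

Suppose that $\eps\pi=0$. By Proposition \ref{key}, $\pi=\sum_k f_k$ with $f_k$
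factoring through $M(Z_k)(l_k)$. The unit of the ring $\End N$ is then
$\sum_k\pi f_k\pi$. This ring is local by Corollary \ref{local}, so some
$\pi f_k\pi$ is invertible in it. Consequently $N$ is a summand of
$M(Z_k)(l_k)$, and $M$ is a summand of $M(Z_k)(l_k+i)$. Since $Z_k$ maps to $Y$,
hence to $X$, and $\dim Z_k+l_k+i>\dim Y+i$, this contradicts maximality.

So $\eps\pi\neq0$, and $(\eps\pi)_E\neq0$ by \eqref{inj}. The motive
$M(\Spec L)_E$ is a sum of copies of the Tate motive $\F$. It follows that
$\Ch^0(N_E)=\Hom(N_E,\F)\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Corollary \ref{local} it suffices to prove the assertion on indecomposable
summands. Take $Y$, $i$ and $N=(Y,\pi)$ as in Proposition \ref{general}. Then
$\Ch^0(N_E)=\pi_E^*\Ch^0(Y_E)$ is a non-zero $\Gal(E/F)$-stable subspace of
$\Ch^0(Y_E)$. Since $\Gal(E/F)$ is a $p$-group and $\F$ has characteristic $p$,
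this subspace contains a non-zero invariant vector. The group permutes the
components of $Y_E$ transitively, so the invariant vectors are the multiples of
$[Y_E]$. Thus $\pi_E^*[Y_E]=[Y_E]$, whence $\pi^*[Y]\neq0$. So $N$ is an
indecomposable summand of $M(Y)$ with $\Ch^0(N)\neq0$, which means that
$M\simeq M_Y(i)$.

It remains to compare the Tits indexes. Let $\tau$ be the set of circled
vertices in the index of $G_{F(X)}$. It is $\Gamma_F$-stable because $X$ is
geometrically integral. It therefore defines a projective $G$-homogeneous
variety $X_\tau$, which has a point over an extension $K/F$ exactly when all
vertices of $\tau$ are circled in the index of $G_K$ \cite{Tits}. In particular,
there is a rational map $X\dashrightarrow X_\tau$. The morphism $Y\to X$ gives
an $F(Y)$-point of $X$. As $X$ is smooth and $X_\tau$ is complete, the
Lang--Nishimura lemma gives an $F(Y)$-point of $X_\tau$. Hence the Tits index of
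$G_{F(Y)}$ contains $\tau$.
\end{proof}

\end{document}
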